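# Bistable fronts with memory of either sign

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mielke and Reichelt constructed travelling fronts for a bistable reaction–diffusion equation with a nonnegative memory kernel. We construct fronts for every signed kernel satisfying a passivity condition, with no smallness assumption. For exponential kernels this condition is necessary and sufficient for existence with every coercive bistable nonlinearity. We also prove existence, uniqueness and asymptotic stability for a class that contains all nonnegative kernels with finite first moment, together with negative and sign-changing ones. Passivity alone does not imply uniqueness.

## 1. Introduction and results

Let $\mu$ be a finite signed measure on $[0,\infty)$ with total mass $\gamma$. We study

$$u_t=u_{xx}+F(u)+\int u(t-\tau,x)\,\mu(d\tau),\qquad x\in\mathbb R, \tag{1}$$

where the diffusion constant has been scaled to $1$. Put $f(u)=F(u)+\gamma u$. Then (1) reads $\mathcal Lu=u_{xx}+f(u)$, where $\mathcal L$ and its symbol are

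$$\mathcal Lv=v'+\int\big(v(t)-v(t-\tau)\big)\mu(d\tau),\qquad \Lambda(s)=s+\int(1-e^{-s\tau})\,\mu(d\tau).$$

Throughout, $f$ is *bistable*: $f\in C^2(\mathbb R)$ has exactly three zeros $u_-<u_m<u_+$, and $f'(u_\pm)<0$. Let $W(u)=-\int_{u_-}^uf$. We call $f$ *coercive* if $W(u)\to\infty$ as $|u|\to\infty$.

A *front* is a solution $U(x-ct)$ with $U\in C^2(\mathbb R)$ and $U(\pm\infty)=u_\pm$, so that

$$U''+cU'+\int\big(U(\xi+c\tau)-U(\xi)\big)\mu(d\tau)+f(U)=0. \tag{2}$$

We write $c_0$ for the speed of the classical front of $u_t=u_{xx}+f(u)$ [7].

### Previous results

Mielke and Reichelt [10] take $\mu=\gamma\Gamma(\tau)d\tau$ with $\gamma\ge0$, where $\Gamma$ is a continuous probability density with finite mean $g_1$. They prove existence and uniqueness of a front. Their theorem also asserts asymptotic stability, but the proof supplies this only for an auxiliary, spatially nonlocal equation. They treat negative $\gamma$ numerically.

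For quasi-monotone delay equations, existence, uniqueness and stability theory was developed by Schaaf [13], Smith–Zhao [15], Wang–Li–Ruan [17] and Fang–Zhao [6]. Kitamachi and Ishii [9] recently proved existence and uniqueness of profiles for a fractional time derivative of order $\alpha\in(0,1)$. All these works concern order-preserving memory.

Without monotonicity, the results I know concern special structures. Alfaro–Ducrot–Giletti [1] and Trofimchuk–Volpert [16] treat a single discrete delay in a nonlinear term. In [1], convergence to the second state requires a small delay or an extra bound on the nonlinearity. For the FitzHugh–Nagumo system, which corresponds to a negative exponential kernel, fronts are known for slow recovery [3, 5] and for piecewise linear $F$ [11].

### New results

We replace $\mu\ge0$ by either of two conditions.

**(P) Passivity.** For all $\omega\ne0$,
$$m(\omega):=\frac{\operatorname{Im}\Lambda(i\omega)}{\omega}=1+\int\frac{\sin\omega\tau}{\omega}\,\mu(d\tau)>0 .$$

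**(G) Positive Green function.** For some $M>\max_{[u_-,u_+]}(-f')$ there is a probability measure $G$ on $[0,\infty)\times\mathbb R$ such that
$$\big(\Lambda(s)+k^2+M\big)\int e^{-st-ikx}\,G(dt,dx)=M\qquad(\operatorname{Re}s\ge0,\ k\in\mathbb R).$$

Condition (P) does not involve $f$. It holds whenever $\int\tau\,|\mu|(d\tau)\le1$, and also for some arbitrarily large sign-changing kernels (see Section 5). Condition (G) has the following explicit criterion.

**Proposition A.** *Suppose that $\mu\ge-b\,e^{-\nu\tau}d\tau$, where $0\le\sqrt b<\nu$ and $\max_{[u_-,u_+]}(-F')+2\sqrt b<\nu$. Then (G) holds. In particular, every $\mu\ge0$ satisfies (G), with $M$ as large as we like.*

**Theorem 1.** *Assume (P), and let $f$ be coercive.*

1. *Equation (1) has a front, and its speed $c$ has the sign of $c_0$.*
2. *This front satisfies $(\inf m)|c|\le|c_0|$. If $U'>0$ and $m$ is bounded, then also $|c_0|\le(\sup m)|c|$.*
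3. *Part 1 remains true if $u_t$ is replaced by $\partial_t^\alpha u$ with $0<\alpha<2$, and the term $s$ in $\Lambda$ by $s^\alpha$. Here (P) means $\operatorname{Im}\Lambda(i\omega)>0$ for $\omega>0$, which holds for $\mu=0$.*

In the next theorem, a solution is a mild solution for $t>0$ with a bounded continuous history on $t\le0$.

**Theorem 2.** *Assume (G).*

1. *There is a front with $U'>0$.*
2. *Up to translation, it is the only front with values in $[u_-,u_+]$. Every front has values in this interval if $\mu\ge0$, or if (P) holds and $\int\tau\,|\mu|(d\tau)<\infty$.*
3. *Let $\int\tau\,|\mu|(d\tau)<\infty$. If $\eta=\sup_{t\le0,\,x}|u(t,x)-U(x-ct)|$ is small enough, then the solution $u$ of (1) is global, $|u-U(x-ct)|\le C\eta$, and for some $h$*
$$\sup_x|u(t,x)-U(x-ct+h)|\to0\qquad(t\to\infty). \tag{3}$$
*If moreover $\mu\ge0$, then (3) holds for every history with*
$$\sup_{t\le0}\limsup_{x\to-\infty}u(t,x)<u_m<\inf_{t\le0}\liminf_{x\to+\infty}u(t,x).$$

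Theorem 2 contains the main theorem of [10], with stability proved for the memory equation itself. The next theorem shows two limits to further extension.

**Theorem 3.**

1. *If $\mu=-\beta e^{-\tau}d\tau$ with $\beta>1$, there is a coercive bistable polynomial $f$ for which (1) has no front.*
2. *For every $N$ there are a kernel satisfying (P), of arbitrarily small total variation, and a coercive bistable $f$ for which (1) has fronts of at least $N$ different speeds.*

**Corollary.**

1. *Let $\mu=\gamma\Gamma\,d\tau$ with $\Gamma$ as in [10], and let $f$ be coercive and bistable. A front exists for all $\gamma\ge-1/g_1$. For $\Gamma=e^{-\tau}$, fronts exist for every such $f$ if and only if $\gamma\ge-1$.*
2. *Consider the example of [10]: $F=-u(u-\vartheta)(u-1)$ with $0<\vartheta<1$, and $\mu=-\beta e^{-\tau}d\tau$. A front exists in the whole remaining bistable range $0<\beta<(1-\vartheta)^2/4$. If $\vartheta\ge\frac12$, which includes the case simulated in [10], the front is unique, increasing and asymptotically stable, and*
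$$|c_0|\le|c|\le|c_0|/(1-\beta).$$

*Proof.* For part 1, use Theorem 2 if $\gamma\ge0$, Theorem 1 if $-1/g_1\le\gamma<0$, and Theorem 3 for the converse. For part 2, we have $m=1-\beta/(1+\omega^2)$ and $[u_-,u_+]\subset[0,1]$. If $\vartheta\ge\frac12$, then $\max_{[0,1]}(-F')=\vartheta$ and $\vartheta+2\sqrt\beta<1$. So both (P) and (G) hold. ∎

I do not claim that (P) is necessary for general kernels, or that it implies stability.

**Sources of the methods.** Theorem 1 combines Ważewski-type shooting with the energy inequality for kernels of positive type, familiar from Popov's criterion and Volterra theory [8]. The use of Bernstein functions for positivity of Green functions follows Prüss [12]. A condition like that of Proposition A occurs for elliptic systems in [4]. Section 4 adapts the sliding argument of Berestycki–Hamel [2] and the barriers of Fife–McLeod [7].

**Notation and two standard facts.** A hat denotes the Laplace transform, and $\mathcal F$ the Fourier transform.

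- **(F1)** (Paley–Wiener; [8, Ch. 2, Thm. 4.1].) If $K\in L^1(0,\infty)$ and $\hat K\ne1$ on $\operatorname{Re}s\ge0$, then $\delta_0-K$ has a convolution inverse in $\delta_0+L^1(0,\infty)$.
- **(F2)** If $a>0$, and $v$ and $av''-\lambda v'$ are bounded, then $v'$ and $v''$ are bounded. Indeed, $av'-\lambda v$ is Lipschitz and has bounded means over unit intervals.

## 2. A shooting family

If $W(u_+)=0$, the increasing heteroclinic solution of $U''+f(U)=0$ is a front with $c=c_0=0$. Otherwise, after possibly replacing $u(t,x)$ by $-u(t,-x)$ and adding a constant, we may assume in the existence proofs that

$$u_-=0,\qquad W(u_+)<0,\qquad\text{and hence } c_0<0 .$$

Let $\kappa=-f'(0)$, and let $u_0\in(u_m,u_+)$ be the zero of $W$. In this section we assume (P) or (G). We also assume that $f'$ and $f''$ are bounded, which will be arranged by modifying $f$ outside the range of the front.

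**Lemma 4.** *We have $\Lambda\ge0$ on $[0,\infty)$. Let $a>0$, $\lambda\ge0$ and $\kappa'>0$, with $\kappa'\le M$ in case (G). Then $as^2-\Lambda(\lambda s)-\kappa'$ has at most one zero in $\operatorname{Re}s>0$, counted with multiplicity.*

*Proof.* Assume (P). In the first quadrant, $\operatorname{Im}\Lambda$ is harmonic, bounded below and continuous up to the boundary. Its boundary values are nonnegative and not all zero. By the Phragmén–Lindelöf principle it is positive inside. So $\Lambda(s)$ is nonreal for nonreal $s$. Also $\Lambda'\ge0$ on $(0,\infty)$, so $\Lambda\ge\Lambda(0)=0$ there.

Assume (G). Then $|\Lambda(s)+k^2+M|\ge M$ for all real $k$, and $\Lambda(s)+M\ge M$ for $s\ge0$.

In both cases $\Lambda(\lambda s)+\kappa'\notin(-\infty,0]$ for $\operatorname{Re}s>0$. Thus $\varphi(s)=\sqrt{(\Lambda(\lambda s)+\kappa')/a}$ is a holomorphic self-map of the right half-plane. It grows sublinearly, so it is not the identity. By the Schwarz lemma it has at most one fixed point, and $\varphi'\ne1$ there. The function in the statement equals $a(s-\varphi)(s+\varphi)$. ∎

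For $\lambda\ge0$ put $a=a(\lambda)=\Lambda(\lambda)+\kappa\ge\kappa$. The ansatz $u=V(\lambda t+\sqrt a\,x)$ has speed $c=-\lambda/\sqrt a$ and gives

$$aV''=\mathcal L_\lambda V-f(V),\qquad \mathcal L_\lambda V(y):=\lambda V'(y)+\int\big(V(y)-V(y-\lambda\tau)\big)\mu(d\tau). \tag{4}$$

This equation involves only the past of $V$, so it can be solved forwards.

**Lemma 5.** *There is a continuous map $[0,\infty]\ni\lambda\mapsto V_\lambda\in C^2_{\rm loc}(\mathbb R)$ such that $V_\lambda$ solves (4) for $\lambda<\infty$, $V_\infty=e^y$, and*
$$|V_\lambda^{(j)}(y)-e^y|\le Ce^{2y}\qquad(y\le0,\ j=0,1,2)$$
*uniformly in $\lambda$.*

*Proof.* Put $\mathcal N(v)=f(v)+\kappa v$. Write $V=e^y+Qz$, where $Qz(y)=\int_0^\infty\theta\, z(y-\theta)d\theta$, so that $(Qz)''=z$. By the choice of $a$, equation (4) becomes

$$z=K_\lambda*z-a^{-1}\mathcal N(e^y+Qz),\qquad K_\lambda(\theta)=\frac1a\Big[\lambda+\kappa\theta+\int\min(\theta,\lambda\tau)\,\mu(d\tau)\Big]\quad(\theta>0).$$

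At $\lambda=\infty$ set $a^{-1}=0$ and $K_\infty=1$. Then $\lambda\mapsto K_\lambda$ is continuous from $[0,\infty]$ into the convolution algebra $\mathcal X=L^1((0,\infty),e^{-2\theta}d\theta)$.

We have $\hat K_\lambda(s)=(\Lambda(\lambda s)+\kappa)/(as^2)$ and $\hat K_\lambda(1)=1$. By Lemma 4, $\hat K_\lambda\ne1$ on $\operatorname{Re}s\ge2$. The same holds for $\hat K_\infty=1/s$. By (F1), $\delta_0-K_\lambda$ has an inverse $R_\lambda\in\delta_0+\mathcal X$. Inversion is continuous, so $R_\lambda$ is continuous and bounded in $\lambda$. It remains to solve

$$z=-a^{-1}R_\lambda*\mathcal N(e^y+Qz).$$

Since $\mathcal N(0)=0$ and $|\mathcal N'(v)|\le C|v|$, the right side is a contraction of
$$\{z\in C(-\infty,y_0]:\ \sup e^{-2y}|z|\le C_1\},$$
uniformly in $\lambda$, if we take first $C_1$ and then $-y_0$ large. For $y\ge y_0$ the equation is a Volterra equation with a globally Lipschitz nonlinearity. Picard iteration and Gronwall's inequality extend $z$ to $\mathbb R$, continuously in $\lambda$. ∎

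At $\lambda=0$ we have $\kappa V_0''=-f(V_0)$ and $\frac\kappa2V_0'^2=W(V_0)$. Hence $V_0$ rises to $u_0$ and then decreases back to $0$.

## 3. Proof of Theorem 1

**Lemma 6.** *Assume (P) and $0<\lambda<\infty$. Let $v$ be Lipschitz on $(-\infty,y]$ with $v'(z)=O(e^z)$, and put $\phi=v'1_{(-\infty,y]}$. Then*
$$\int_{-\infty}^yv'\,\mathcal L_\lambda v=\frac\lambda{2\pi}\int m(\lambda\omega)\,|\mathcal F\phi(\omega)|^2d\omega .$$

*Proof.* For $h\ge0$, Plancherel's theorem gives

$$\int_{-\infty}^yv'(z)\big(v(z)-v(z-h)\big)dz=\int_0^h\!\!\int\phi(z)\phi(z-\theta)\,dz\,d\theta=\frac1{2\pi}\int\frac{\sin\omega h}\omega|\mathcal F\phi|^2d\omega. \tag{5}$$

Put $h=\lambda\tau$ and integrate against $\mu$. On $|\omega|>\epsilon$, Fubini's theorem applies. The integral over $|\omega|\le\epsilon\le1$ is bounded uniformly in $h$ and $\epsilon$, because $|\mathcal F\phi|^2$ is Lipschitz and the sine integral is bounded. It tends to $0$ with $\epsilon$ for each $h$, so its $\mu$-integral does too. Add $\lambda\int\phi^2$ and let $\epsilon\to0$, using $m>0$ and monotone convergence. ∎

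### Existence

By coercivity there is $u^*>u_+$ with $W(u^*)=0$. Modify $f$ outside $[-1,u^*+1]$ so that it stays bistable and $f',f''$ are bounded. Then $W\ge0$ outside $(u_0,u^*)$.

Let $V=V_\lambda$ with $0<\lambda<\infty$, and put $\phi_y=V'1_{(-\infty,y]}$. Multiplying (4) by $V'$ and integrating gives

$$\frac a2V'(y)^2-W(V(y))=\frac\lambda{2\pi}\int m(\lambda\omega)|\mathcal F\phi_y|^2d\omega>0. \tag{6}$$

In particular, **$V'$ can vanish only where $u_0<V<u^*$.** Define the following subsets of $(0,\infty)$:

$$A_+=\{\lambda: V_\lambda(y)>u^*\text{ for some }y\},\qquad A_-=\{\lambda: V_\lambda(y)<u_0\text{ and }V_\lambda'(y)<0\text{ for some }y\}.$$

Both are open. By continuity at $\lambda=\infty$ and $\lambda=0$, the set $A_+$ contains all large $\lambda$ and $A_-$ contains all small $\lambda$.

If $\lambda\in A_+$, then $V'>0$ from the first time $V=u^*$ onwards, so eventually $V>u^*$. If $\lambda\in A_-$, then $V'<0$ from the given point onwards, so eventually $V<u_0$. The two sets are therefore disjoint. By connectedness, some $\lambda\in(0,\infty)$ lies in neither.

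For this $\lambda$ we have $V\le u^*$, and $V'>0$ wherever $V<u_0$. Hence $V>0$ and $\liminf_{y\to\infty}V>0$. By (F2), $V'$ and $V''$ are bounded. So the integral in (6) is bounded uniformly in $y$.

Let $\mathcal F\psi\in C_c^\infty(\mathbb R\setminus\{0\})$. Since $|\mathcal F\psi(\omega)|^2\le Cm(\lambda\omega)$, the functions $\psi*\phi_y$ are bounded in $L^2$. Letting $y\to\infty$, Fatou's lemma gives $\psi'*V\in L^2$. This function is Lipschitz, so it tends to $0$ at infinity.

Now let $V_*$ be any $C^1_{\rm loc}$ limit of translates $V(\cdot+y_n)$ with $y_n\to\infty$. Then $\psi'*V_*=0$ for all such $\psi$, so $\mathcal FV_*$ is supported at $0$. Being bounded, $V_*$ is constant. By (4) it is a zero of $f$, and by (6) it satisfies $W(V_*)\le0$. Since $V_*>0$ and $W(u_m)>0$, we get $V_*=u_+$.

Thus $V(+\infty)=u_+$, and $U(\xi)=V(\sqrt a\,\xi)$ is a front with $c<0$. Its range lies where $f$ was not modified.

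### Speed bounds

By (6) and Plancherel's theorem,

$$(\inf m)|c|\int_{-\infty}^\xi U'^2\ \le\ \tfrac12U'(\xi)^2-W(U(\xi))\ \le\ (\sup m)|c|\int_{-\infty}^\xi U'^2. \tag{7}$$

We use the following comparison. Let $u_m<v\le u_+$ and $0\le\theta_1<\theta_2$. Let $p_1,p_2$ be continuous on $[0,v]$ and positive on $(0,v)$, with

$$\tfrac12p_1^2\le W+\theta_1\int_0^up_1,\qquad \tfrac12p_2^2\ge W+\theta_2\int_0^up_2 .$$

Then $p_2>p_1$ on $(0,v]$.

To see this, note that on $(0,u_m]$ we have $p_1\le Cu$ and $p_2\ge\sqrt{2W}\ge u/C$. So $k=\min\{1,\inf_{(0,u_m]}p_2/p_1\}$ is positive. The two inequalities give $p_2^2\ge kp_1^2$ there, so $k\ge\sqrt k$ and $k=1$. The inequality $p_2^2-p_1^2\ge2\int_0^u(\theta_2p_2-\theta_1p_1)$ then excludes any point of contact.

Let $p_0$ be the slope of the classical front as a function of $u$. It satisfies $\frac12p_0^2=W+|c_0|\int_0^up_0$ and $p_0(u_+)=0$. Let $p$ be the slope of $U$ on its maximal initial increasing stretch. It is defined on $[0,v_1]$, where $v_1>u_0$ and $p(v_1)=0$.

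Suppose $\theta:=(\inf m)|c|>|c_0|$. The comparison on $[0,\min(v_1,u_+)]$ gives $v_1>u_+$ and
$$\theta\int_0^{u_+}p>|c_0|\int_0^{u_+}p_0=-\min W.$$
Then (7) gives $p(v_1)>0$, a contradiction.

If $U'>0$ and $(\sup m)|c|<|c_0|$, the comparison gives $p_0(u_+)>p(u_+)=0$, which is again a contradiction.

### Fractional derivatives

We use the derivative with infinite history:

$$\partial^\alpha v(t)=\frac{\alpha}{\Gamma(1-\alpha)}\int_0^\infty\frac{v(t)-v(t-\tau)}{\tau^{1+\alpha}}d\tau\quad(0<\alpha<1),\qquad\partial^\alpha v=\partial^{\alpha-1}v'\quad(1<\alpha<2).$$

Here $\Gamma$ is Euler's function. For $\mu=0$ and $\alpha<1$ this gives the profile equation of [9]. In (4), $\lambda V'$ becomes $\lambda^\alpha\partial^\alpha V$. The existence proof uses this term in four places.

- **Lemma 4** is unchanged, because $\operatorname{Im}s^\alpha\ge0$ in the first quadrant and $\alpha<2$.
- **In Lemma 5**, the summand $\lambda$ in $K_\lambda$ becomes $\lambda^\alpha\theta^{1-\alpha}/\Gamma(2-\alpha)$. Then $\hat K_\infty=s^{\alpha-2}$, which differs from $1$ on $\operatorname{Re}s\ge2$.
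- **In (6)**, the new term contributes the multiplier $\operatorname{Im}(i\lambda\omega)^\alpha/\omega$, as required. For $\alpha<1$, integrate (5) against $h^{-1-\alpha}dh$. Fubini's theorem applies because $\int|\omega|^{\alpha-1}|\mathcal F\phi_y|^2<\infty$. For $\alpha>1$, integrate
$$\int_{-\infty}^yV'(z)\big(V'(z)-V'(z-h)\big)dz=\frac1{2\pi}\int(1-\cos\omega h)|\mathcal F\phi_y|^2d\omega$$
against $h^{-\alpha}dh$ and use Tonelli's theorem.
- **In place of (F2)**, split the defining integral at a small $\tau$ and use Landau's inequality on a half-line. This gives $|\partial^\alpha V(y)|\le\epsilon\sup_{z\le y}|V''|+C_\epsilon\sup|V|$. By (4), $V''$ and $V'$ are then bounded. The fractional term passes to the limit along translates by dominated convergence. ∎

## 4. Proof of Proposition A and Theorem 2

### 4.1 The Green function

*Proof of Proposition A.* Put $M=\nu-2\sqrt b-\gamma$, which exceeds $\max_{[u_-,u_+]}(-f')>0$. Put $\mu_+=\mu+be^{-\nu\tau}d\tau\ge0$. Then

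$$\Lambda(s)+M=B(s)^2-\hat\mu_+(s),\qquad B(s)=\sqrt{s+\nu}-\frac{\sqrt b}{\sqrt{s+\nu}} .$$

We have $B(0)>0$, and $B'$ is completely monotone. Hence $e^{-rB}$ is completely monotone for every $r>0$. By Bernstein's theorem it is the Laplace transform of a positive measure (see [14] for both facts). The same is then true of
$$\frac12\int_{|x|}^\infty e^{-rB}dr=\frac{e^{-|x|B}}{2B},$$
whose Fourier transform in $x$ is $1/(B^2+k^2)$.

So $1/(B^2+k^2)$ is the transform of a positive measure $G_0$ of mass $B(0)^{-2}$. The mass of $\mu_+$ is $B(0)^2-M<B(0)^2$. Therefore $G=M\sum_{n\ge0}G_0*(\mu_+*G_0)^{*n}$ converges and satisfies (G). For $\mu\ge0$, take $b=0$ and $\nu$ large. ∎

From now on assume (G), and let $(T,X)$ be a random vector with law $G$. Put
$$\mathcal D=\mathcal L-\partial_x^2+M,\qquad g(u)=u+f(u)/M.$$
Equation (1) reads $\mathcal Du=Mg(u)$, and (G) says that $\mathcal DG=M\delta_{(0,0)}$. Hence
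$$\mathcal D(G*v)=G*\mathcal Dv=Mv \tag{8}$$
in distributions, whenever $v$ is bounded on every half-plane $t\le t_1$.

Let $H$ be the heat kernel and $\mu_1=\mu-(M+\gamma)\delta_0$. Expanding the transform of $G$ for large $s$ gives $G=M\sum_{n\ge0}\mu_1^{*n}*(t^nH/n!)$. For $t\le1$, the terms with $n\ge1$ sum to $O(\sqrt t)$, uniformly in $x$. Thus, for some $t_0>0$,

$$G\text{ has a density, which is positive on }\{0<t<t_0,\ |x|<\sqrt t\}. \tag{9}$$

Fix a compact interval $I$ on which $g'>0$ and whose interior contains $[u_-,u_+]$. Modify $f$ outside $I$ so that it stays bistable and $g$ is nondecreasing and constant near $\pm\infty$. Fix small $\delta>0$ and $\rho<1$ such that $g'\le\rho$ within distance $2\delta$ of $u_\pm$.

### 4.2 Existence

We use the normalisation and the family $V_\lambda$ of Section 2. For $0<\lambda<\infty$, let $J_\lambda$ be the law of $\lambda T+\sqrt aX$, and put $Y_\lambda=J_\lambda*g(V_\lambda)$. This function is bounded. By (8), both $Y_\lambda$ and $V_\lambda$ solve the linear equation
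$$\mathcal L_\lambda Y-aY''+MY=Mg(V_\lambda).$$
By (F2), $Y_\lambda'$ and $Y_\lambda''$ are bounded, locally uniformly in $\lambda$.

The function $\Delta(s)=as^2-\Lambda(\lambda s)-M$ satisfies $\Delta(1)=\kappa-M<0$, so it has a zero $s_0>1$. By Lemma 4 and (G), this zero is simple and is the only one in $\operatorname{Re}s\ge0$. Put
$$n(\theta)=\int_{\lambda\tau>\theta}e^{-s_0(\lambda\tau-\theta)}\mu(d\tau),$$
which belongs to $L^1(0,\infty)$. Then

$$\Delta(s)=(s-s_0)\big(a(s+s_0)-\lambda-\hat n(s)\big)=a(s-s_0)(s+1)\big(1-\hat K(s)\big),$$

where $K\in L^1(0,\infty)$ and $\hat K\ne1$ on $\operatorname{Re}s\ge0$.

The function $Z=(\partial-s_0)(\partial+1)(V_\lambda-Y_\lambda)$ is bounded on left half-lines and satisfies $Z=K*Z$. By (F1), $Z=0$. Therefore

$$V_\lambda=Y_\lambda+\ell(\lambda)e^{s_0y}, \tag{10}$$

where $\ell(\lambda)=V_\lambda(0)-Y_\lambda(0)$ is continuous in $\lambda$.

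The set $S=\{\lambda\in[0,\infty):V_\lambda'\ge0\text{ on }\mathbb R\}$ is closed and does not contain $0$. It contains all large $\lambda$. Indeed, $V'>V/2>0$ near $-\infty$. At a first point where $V'=V/2$, equation (4) would give
$$aV''\ge\lambda V'-CV=(\lambda-2C)V'>aV'/2,$$
because $a=\lambda+O(1)$. This is impossible at such a point.

Let $\lambda_*=\min S>0$ and $V=V_{\lambda_*}$. By (10), $\ell(\lambda_*)\ge0$. Suppose $\ell(\lambda_*)>0$. Since $Y_{\lambda_*}$ is nondecreasing, $V'>0$ everywhere. This persists for $\lambda$ near $\lambda_*$: near $-\infty$ by Lemma 5, near $+\infty$ by (10), and on compact sets by continuity. That contradicts minimality.

So $V=J_{\lambda_*}*g(V)$ is bounded and nondecreasing. Its limit at $+\infty$ is a positive fixed point of $g$, hence $u_m$ or $u_+$.

Suppose the limit is $u_m$. Then $f(V)\le0$. Multiplying (4) by $e^{-sy}$ with $0<s<1$ and integrating gives $\Lambda(\lambda_*s)\le as^2$. On the other hand, (G) and concavity give
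$$\Lambda(s)\ge M(1-\mathbb Ee^{-sT})\ge Ms\,(1-\mathbb Ee^{-T})\qquad(0\le s\le1).$$
These bounds are incompatible for small $s$. Hence $V(+\infty)=u_+$.

Finally, $V'=J_{\lambda_*}*(g'(V)V')$, and by (9) the support of $J_{\lambda_*}$ contains a neighbourhood of $0$. So the zero set of $V'$ is open and closed, and is therefore empty. This proves part 1.

### 4.3 Uniqueness

In a frame $\xi=x-ct$, convolution with $G$ becomes
$$\mathcal G_cv(t,\xi)=\mathbb E\,v(t-T,\ \xi-X+cT).$$
By (8), a front of speed $c$ satisfies $U=\mathcal G_cg(U)$. Write $v_h(t,\xi)=v(t,\xi+h)$. Call $v:\mathbb R^2\to[u_-,u_+]$ a *transition* if it is uniformly continuous and tends to $u_\pm$ as $\xi\to\pm\infty$, uniformly in $t$.

**Lemma 7.** *Let $c\in\mathbb R$, and let $v,w$ be transitions with $v\le\mathcal G_cg(v)$ and $w\ge\mathcal G_cg(w)$. Then there is $h$ such that $v\le w_h$, and such that along some common sequence of time translates, $v$ and $w_h$ converge locally uniformly to limits that coincide for $t\le0$.*

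*Proof.* Choose $R$ such that $v\le u_-+\delta$ for $\xi\le-R$ and $w\ge u_+-\delta$ for $\xi\ge R$. We claim that if $v\le w_h$ on the strip $-R\le\xi\le R-h$, then $v\le w_h$ everywhere.

Let $d=\sup(g(v)-g(w_h))_+$. Then $v-w_h\le d$. At a point where $v>w_h$, both values lie within $\delta$ of the same state $u_\pm$. Hence $d\le\rho d$, so $d=0$. This proves the claim.

The closed set $\{h:v\le w_h\}$ thus contains $(2R,\infty)$. It is bounded below because $v\not\equiv u_-$. Let $h$ be its minimum. By the claim and uniform continuity, $\inf(w_h-v)=0$ on the strip $-R\le\xi\le R-h+1$.

Translate in time along a minimising sequence and pass to a subsequence. Then $w_h-v$ converges to a function $z\ge0$ with $z\ge(\min_Ig')\,\mathcal G_cz$ and $z(0,\xi_*)=0$ for some $\xi_*$. By (9), the zero set of $z$ is invariant under the steps
$$(t,\xi)\mapsto(t-\tau,\ \xi-x+c\tau),\qquad0<\tau<t_0,\quad|x|<\sqrt\tau.$$
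Finitely many such steps reach any point with $t<0$. ∎

Let $(c,U)$ be the increasing front, and let $(\tilde c,\tilde U)$ be any front with values in $[u_-,u_+]$. The function $\mathcal G_{c'}g(U)$ is strictly increasing in $c'$. So $U$ is a subsolution or a supersolution for $\mathcal G_{\tilde c}$. By Lemma 7, $\tilde U$ is a translate of $U$. Strict monotonicity in $c'$ then gives $\tilde c=c$.

We next prove the statements about the range. Here $f$ and $g$ are the unmodified functions, and $(c,U)$ is any front.

If $\mu\ge0$, evaluating (2) at a maximum above $u_+$, or at a minimum below $u_-$, gives a contradiction. The same argument works for any $\mu$ if $c=0$.

Now assume (P), a finite first moment, and $c\ne0$. By symmetry we may take $c<0$. Then $U''+f(U)=\mathcal L_{|c|}U$. By (F2), $U'$ is bounded and tends to $0$ at $-\infty$. Apply Lemma 6 to $v=U(\max(\cdot,y_0))$. This gives

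$$\int_{y_0}^yU'\,\mathcal L_{|c|}U\ \ge\ -|c|\,\|U'\|_\infty\Big(\operatorname*{osc}_{(-\infty,y_0]}U\Big)\int\tau\,|\mu|(d\tau).$$

Letting $y_0\to-\infty$ yields $\frac12U'^2\ge W(U)$. Since $W>0$ below $u_-$, the profile has no minimum there, so $U\ge u_-$. If $\max U>u_+$, then $g<\max U$ on $[u_-,\max U]$. This contradicts $U=\mathcal G_cg(U)$, and part 2 is proved.

From now on $(c,U)$ is the increasing front and $\mathcal G=\mathcal G_c$.

**Lemma 8.** *Every transition $v$ with $v=\mathcal Gg(v)$ is a translate of $U$.*

*Proof.* Fix $\tau\in\mathbb R$ and apply Lemma 7 to $v$ and $w=v(\cdot+\tau,\cdot)$. We obtain $h$ and a transition $v_*$ with $v_*(t,\xi)=v_*(t+\tau,\xi+h)$ for $t\le0$. If $h\ne0$, iterating this identity backwards in time shows that $v_*(0,\cdot)$ is constant, which is impossible.

So $h=0$, and $v\le v(\cdot+\tau,\cdot)$ for every $\tau$. Thus $v$ is independent of $t$. Now apply Lemma 7 with $w=U$. ∎

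### 4.4 Stability

Put $\theta=t_0/2$. For a function $r(t)\ge0$, define
$$[r]=\sum_{n\in\mathbb Z}\ \sup_{n\theta\le t<(n+1)\theta}r(t).$$
Convolution with a probability measure at most doubles $[r]$. We have $\sup r\le[r]$, and $[r]<\infty$ implies $r(t)\to0$.

**Lemma 9.** *There are $\eta_0,C>0$ with the following property. Suppose $v=U_h$ for $t<t_1$, and $v\le\mathcal Gg(v)+r(t)$ for $t\ge t_1$, where $[r]\le\eta_0$. Then*
$$v(t,\xi)\le U(\xi+h+C[r])+e(t)\qquad\text{for some } e\ge0\text{ with }[e]\le C[r].$$
*The corresponding lower bound holds if $v\ge\mathcal Gg(v)-r$.*

*Proof.* Take $h=0$. Let $e=\sum_{n\ge0}\rho^n\mathcal G^nr$. Then $e=r+\rho\,\mathcal Ge$ and $[e]\le2[r]/(1-\rho)$. With a constant $C_2$ to be chosen, set

$$\sigma(t)=C_2\sum_{n\theta\le t}\ \sup_{[n\theta,(n+1)\theta)}e .$$

This function is nondecreasing, and $\sigma(t)-\sigma(t-\theta)\ge C_2e(t)$. For small $\eta_0$ we have $e\le\delta$ and $\sigma\le1$.

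Put $\bar U=U(\xi+\sigma(t))$ and $w=g(\bar U)+\rho e$. Then $\mathcal Gw+r=\bar U+e-d$, where

$$d=\mathbb E\big[g(U(\xi-X+cT+\sigma(t)))-g(U(\xi-X+cT+\sigma(t-T)))\big]\ge0 .$$

Where $\bar U\in[u_-+\delta,u_+-\delta]$, the variable $\xi$ is bounded. Restrict the expectation to $\{\theta\le T\le t_0,\ |X|\le1\}$, which has positive probability by (9). Since $U'>0$, this gives $d\ge c_1(\sigma(t)-\sigma(t-\theta))$, with $c_1>0$ independent of $C_2$. Choosing $C_2=1/c_1$ gives $d\ge e$ at these points. At all other points, $g(\bar U+e)\le g(\bar U)+\rho e$. In both cases
$$g(\mathcal Gw+r)\le w.$$

The function $z=(g(v)-w)_+$ is therefore bounded, vanishes for $t<t_1$, and satisfies $z\le\|g'\|_\infty\mathcal Gz$. Choose $s$ with $\|g'\|_\infty\mathbb Ee^{-sT}<1$. Taking the supremum of $e^{-st}z$ shows that $z=0$. Hence $v\le\mathcal Gw+r\le\bar U+e$ for $t\ge t_1$. The lower bound is symmetric. ∎

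**Integral form of the initial value problem.** Assume $\int\tau|\mu|(d\tau)<\infty$. Then $\mathbb Ee^{-sT}=M/(M+\Lambda(s))=1-O(s)$, so $\mathbb ET<\infty$.

Let $u$ solve the equation with the modified, globally Lipschitz $f$. Put $w=u-U(x-ct)$ and $\eta=\sup_{t\le0}\|w(t)\|_\infty$. Gronwall's inequality gives $|w|\le C\eta$ for $t\le1$. Take a smooth $\chi(t)\in[0,1]$ that equals $0$ for $t\le\frac12$ and $1$ for $t\ge1$. Then

$$\mathcal D(\chi w)=M\chi\,\big(g(u)-g(U)\big)+\chi'w+\int\big(\chi(t)-\chi(t-\tau)\big)w(t-\tau)\,\mu(d\tau).$$

The last two terms are bounded by $C\eta\, q(t)$, where $q(t)=1_{[0,1]}(t)+1_{t\ge0}\,|\mu|(\{\tau>t-1\})$. Apply (8), and write $u$ in the moving frame. For $t\ge1$ we obtain

$$|u-\mathcal Gg(u)|\le C\eta\,r_0(t),\qquad r_0(t)=1_{t\ge1}\big(\mathbb P(T>t-1)+\mathbb E\,q(t-T)\big). \tag{11}$$

The two finite first moments give $[r_0]<\infty$.

**Restarting.** Suppose $t_1\ge1$ and $u\le U_h+\epsilon$ for $t_1-N\le t\le t_1$. Let $v=U_h$ for $t<t_1$ and $v=u$ for $t\ge t_1$. Since $g$ is bounded, nondecreasing and Lipschitz, (11) gives $v\le\mathcal Gg(v)+r$ for $t\ge t_1$, with

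$$r(t)=C\,1_{t\ge t_1}\big(\eta r_0(t)+\epsilon\,\mathbb P(T>t-t_1)+\mathbb P(T>t-t_1+N)\big).$$

Hence

$$[r]\le C\big(\eta\,[r_01_{t\ge t_1}]+\epsilon+\epsilon_N\big),\qquad\text{where }\epsilon_N\to0\text{ as }N\to\infty. \tag{12}$$

The value $N=\infty$ is allowed, with $\epsilon_\infty=0$. Lower bounds are treated in the same way.

**Small perturbations.** Take $t_1=1$, $h=0$, $N=\infty$ and $\epsilon=C\eta$. For small $\eta$, Lemma 9 gives

$$U(\xi-h_0)-e(t)\le u(t,\xi)\le U(\xi+h_0)+e(t),\qquad e(t)\to0, \tag{13}$$

with $h_0+\sup e\le C\eta$. Thus $|u-U|\le C\eta$. In particular $u$ stays in $I$, so it solves the unmodified equation.

**From (13) to (3).** Suppose $u$ is bounded and (13) holds for large $t$, with any $h_0$. By parabolic regularity, $u$ is uniformly continuous on $t\ge1$. So along some sequence $t_n\to\infty$, the translates $u(\cdot+t_n,\cdot)$ converge locally uniformly.

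By (11) and (13), the limit is a transition solving $v=\mathcal Gg(v)$. By Lemma 8 it equals some $U_h$. By (13), the convergence is uniform on $[-N,0]\times\mathbb R$ for each $N$.

Restart at the time $t_n$. The bound (12) becomes arbitrarily small if we take first $N$ and then $n$ large. Lemma 9 now yields (3).

**Large perturbations when $\mu\ge0$.** Choose $I$ to contain the range of the history, and $M$ so large that $g'>0$ on $I$. Put $L=M+\gamma$. In the original frame,
$$u_t-u_{xx}+Lu=Mg(u)+\mu*u.$$
Let $\zeta(t)$ be either $\sup_xu(t,x)$ or $\limsup_{x\to-\infty}u(t,x)$. Duhamel's formula and Fatou's lemma give

$$\zeta(t)\le e^{-Lt}\zeta(0)+\int_0^te^{-L(t-s)}\big(Mg(\zeta)+\mu*\zeta\big)(s)\,ds .$$

By Gronwall's inequality, a bound $\zeta\le\zeta_0$ on $t\le0$ persists for all $t$ if $f(\zeta_0)\le0$. With the symmetric lower bound, this keeps $u$ in $I$.

The same inequality shows that $\bar\zeta=\limsup_{t\to\infty}\zeta$ satisfies $f(\bar\zeta)\ge0$. So $\bar\zeta\le u_+$ for the first choice of $\zeta$. For the second choice we may take $\zeta_0\in[u_-,u_m)$, and then $\bar\zeta\le u_-$.

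Consequently, given $\epsilon$ and $N$, for every large $t_1$ there is $h$ with $u\le U_h+\epsilon$ on $t_1-N\le t\le t_1$. Uniformity in $t$ follows from uniform continuity. Lemma 9 and (12) give the upper half of (13) for large $t$. The lower half is symmetric, so (3) follows. This completes the proof of Theorem 2. ∎

## 5. Proof of Theorem 3

### Nonexistence

Fix $\beta>1$. For large $A$, let

$$f(u)=u(u-\tfrac14)(1-u)\big(\beta-1+A(1-u)^2\big),\qquad f_0(u)=u(u-\tfrac14)(1-u)^3 .$$

Then $f$ is bistable and coercive, $\kappa_+:=-f'(1)=\frac34(\beta-1)$, and $\int_0^1f_0=\frac1{240}>0$. Suppose that $(c,U)$ is a front.

*Step 1: the front is fast.* If $\max|U|\ge2$, then (2) at the extremum gives $|f(U)|\le2\beta|U|$. This is false for large $A$, so $|U|<2$. Put $\tilde U(\xi)=U(\xi/\sqrt A)$ and $\tilde c=c/\sqrt A$. Then

$$\tilde U''+\tilde c\,\tilde U'+f_0(\tilde U)\le C/A,$$

where $C$ depends only on $\beta$.

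Choose $v<1$ close to $1$, and then $\epsilon>0$ so small that $f_0(v)>\epsilon$ and $\int_u^v(f_0-\epsilon)>0$ for $-3\le u<v$. The solution of
$$\psi''+f_0(\psi)=\epsilon,\qquad\psi(0)=v,\qquad\psi'(0)=0$$
increases from $-3$ to $v$ on some interval $[-R,0]$. Extend it by the constant $v$ on $[0,\infty)$.

For large $h$ we have $\tilde U(\cdot+h)>\psi$ on $[-R,\infty)$. Decrease $h$ until the graphs first touch. The contact is at a finite point other than $-R$. At that point $\tilde U'=\psi'\ge0$ and $\tilde U''+f_0(\tilde U)\ge\epsilon$. Hence $\tilde c\,\psi'\le-\epsilon/2$ for large $A$, and
$$c\le-\frac{\epsilon\sqrt A}{2\max\psi'}<-2 .$$

*Step 2: no fast front reaches $1$.* Put $V(t)=U(-ct)$, $w(t)=\int_0^\infty e^{-\tau}V(t-\tau)d\tau$, and $d=c^{-2}<\frac14$. Then

$$d\,V''=V'-\beta(V-w)-f(V),\qquad w'=V-w,$$

and $(V,V',w)\to(1,0,1)$ as $t\to\infty$. The characteristic polynomial at this equilibrium is

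$$d\,s^3-(1-d)s^2+(\beta-1-\kappa_+)s-\kappa_+ .$$

Since $d<\frac14$, we have $(1-d)(\beta-1-\kappa_+)>d\,\kappa_+$. By the Routh–Hurwitz criterion, applied after $s\mapsto-s$, all three roots have positive real part. No nonconstant orbit converges to a source as $t\to\infty$. This contradiction proves part 1.

### Nonuniqueness

Let $q(u)=2(\cosh2-\cosh u)/\sinh2$ and $f_h=q\,(h-q')$. For $|h|<2$ this function is bistable and coercive, with $u_\pm=\pm2$. The function

$$U_0(\xi)=\log\frac{\cosh(\xi+1)}{\cosh(\xi-1)}$$

satisfies $U_0'=q(U_0)$, and hence $U_0''+f_0(U_0)=0$. Since $U_0'=1_{[-1,1]}*\operatorname{sech}^2$, we have

$$E(k):=|\mathcal FU_0'(k)|^2=\frac{4\pi^2\sin^2k}{\sinh^2(\pi k/2)} .$$

Take $\mu=-K'(\tau)d\tau$ with $K(\tau)=Ae^{-\epsilon\tau}\cos\tau$ and $A,\epsilon>0$. Then

$$m(\omega)=1+\frac A2\sum_\pm\frac{\epsilon}{\epsilon^2+(\omega\pm1)^2}>0 .$$

The rescaled kernel $\mu_\delta=-\delta^2K'(\delta\tau)d\tau$ has multiplier $m(\omega/\delta)$, so it satisfies (P). Its total variation is $O(\delta)$.

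For the kernel $\mu_\delta$, the nonlinearity $f_{\delta h}$ and the speed $c=-\delta\sigma$ with $\sigma>0$, equation (2) reads

$$U''+f_0(U)+\delta\big(h\,q(U)-\mathcal L_\sigma U\big)=0, \tag{14}$$

where $\mathcal L_\sigma$ is formed with $\mu$. Write $U=U_0+v$ with $v\in H^2(\mathbb R)$ orthogonal to $U_0'$ in $L^2$. The operator $\partial^2+f_0'(U_0)$ is self-adjoint and Fredholm, with kernel $\mathbb RU_0'$.

Let $\sigma$ range over a compact subset of $(0,\infty)$. For small $\delta$, the implicit function theorem solves the part of (14) orthogonal to $U_0'$, with $v=O(\delta)$ continuous in $\sigma$. By (5), the remaining scalar equation, divided by $\delta$, is

$$h\|U_0'\|_2^2-\Phi(\sigma)+O(\delta)=0,\qquad\Phi(\sigma)=\int U_0'\,\mathcal L_\sigma U_0=\frac1{2\pi}\int m(\omega)E(\omega/\sigma)\,d\omega. \tag{15}$$

As $A\to\infty$ and $\epsilon\to0$, we have $\Phi(\sigma)/A\to\frac12E(1/\sigma)$. At the points $\sigma_j=2/(j\pi)$, $j=1,\dots,N+1$, this limit is alternately positive and zero. We can therefore fix $A$, $\epsilon$ and $h$ so that $h\|U_0'\|_2^2-\Phi(\sigma_j)$ alternates in sign.

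For all small $\delta$, equation (15) then has a root between each pair of consecutive $\sigma_j$. These roots give $N$ fronts with distinct speeds. ∎
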